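# Weak and ordinary polynomial identities of $M_{1,1}(E)$ in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give generators of the ideal $I_w$ of weak polynomial identities of $M_{1,1}(E)$ over every field $F$. Finitely many suffice unless $F$ is infinite of characteristic 2, and in that case no finite set does. For infinite fields of characteristic different from 2 we also drop the restriction to supertrace zero: the ordinary identities of $M_{1,1}(E)$ follow from two multilinear identities of degree 5. We compute the corresponding Hilbert series. In characteristic 2 the multilinear identities of $M_{1,1}(E)$ are those of $M_2(F)$, and our method shows that $M_2(F)$ has a finite basis of identities, contrary to a conjecture of Drensky. The main tool is a polynomial which multiplies a commutator by two supertraces.

## 1 Introduction

The algebra $M_{1,1}(E)$ is one of the smallest verbally prime algebras of Kemer's theory [8]. Since the work of Razmyslov [11], weak identities have served as a first step towards the ordinary identities of such algebras. For an infinite field of characteristic different from 2, Di Vincenzo and La Scala [4] proved that the weak identities of $M_{1,1}(E)$ follow from
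$$c_3=[x_1,x_2,x_3],\qquad d=[x_2,x_1][x_3,x_1][x_4,x_1].$$

In characteristic zero, $M_{1,1}(E)$ and $E\otimes E$ have the same ordinary identities [8], and Popov [10] found the basis
$$g_1=[[x_1,x_2],[x_3,x_4],x_5],\qquad g_2=[[x_1,x_2]^2,x_1].$$
In characteristic $p>2$ the two algebras have different identities [1]. Samoilov [12] studied the prime subvarieties in this case, and Finogenova and Sviridova [7] showed that the Lie identities follow from $g_1$. To our knowledge, no basis of the associative identities has been found.

For $M_2(F)$, finite bases are known in every characteristic other than 2 [11, 9]. Over an infinite field of characteristic 2 its Lie identities have no finite basis [14], and Drensky [6] conjectured the same for the associative ones. Recently dos Santos [13] determined the multilinear identities up to degree 7 by computer.

In this paper we first remove both hypotheses on the field from the theorem of [4] (Theorem 7.1). Then we pass to ordinary identities. Popov's basis remains valid over infinite fields of characteristic $p>3$, while for $p=3$ the polynomial $g_2$ must be replaced by a stronger identity (Theorem 7.2). Finally we treat characteristic 2 and disprove Drensky's conjecture (Theorem 7.3). The non-multilinear ordinary identities of $M_{1,1}(E)$ over finite fields, and in characteristic 2, are not determined here.

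We filter the proper polynomials by the number of commutators and reduce to relations among commutators of length two. The idea of realizing multiplication by traces through polynomials goes back to Razmyslov [11]. We combine it with a lemma on biderivations due to Brešar, Martindale and Miers [2].

## 2 Basics

All associative algebras are unital, commutators are left normed, and $a\circ b=ab+ba$. In the Grassmann algebra $E=E_0\oplus E_1$ the generators have square zero, in every characteristic. Let $R=M_{1,1}(E)$ be the algebra of $2\times2$ matrices with diagonal entries in $E_0$ and the other entries in $E_1$. The supertrace of $x=(x_{ij})$ is $t_x=x_{11}-x_{22}$.

The ideal $I_w\subset F\langle X\rangle$ consists of the polynomials vanishing on the matrices of supertrace zero. As in [4], an *$\Omega$-ideal* is an ideal stable under the substitution of polynomials of degree at most 1. We write $T(R)$ for the T-ideal of $R$.

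Let $V$ be the span of $X$, let $L\subset F\langle X\rangle$ be the free Lie algebra, and let $B$ be the algebra of proper polynomials, generated by $L'=[L,L]$. Over an infinite field every T-ideal is generated by its proper elements [5]. Similarly, multilinear identities follow from proper multilinear ones of no greater degree.

Put $S=F[t_1,t_2,\dots]=S^{\rm ev}\oplus S^{\rm od}$, split by the parity of the degree. Let $\Lambda$ be the Grassmann algebra on $u_i,v_i$ $(i\ge1)$, and set
$$Y_i=\begin{pmatrix}t_i&u_i\\ v_i&0\end{pmatrix},\qquad q_{ij}=u_iv_j-u_jv_i,\qquad s_{ij}=u_iv_j+u_jv_i .$$
We call $f(Y_1,Y_2,\dots)$ the *value* of $f$. Adding scalar matrices to the arguments does not affect a proper polynomial. So, for $F$ infinite, $f\in B$ lies in $T(R)$ exactly when its value is zero. We have
$$[Y_1,Y_2]=\begin{pmatrix}q_{12}&t_1u_2-t_2u_1\\ t_2v_1-t_1v_2&q_{12}\end{pmatrix}.\tag{1}$$
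Thus the value of $\ell\in L'$ has two equal diagonal entries, which we denote by $\pi(\ell)$. Iterating (1) gives, for $n\geq 3$,
$$\pi[x_1,\dots,x_n]=t_3\cdots t_{n-1}\cdot\begin{cases}t_1s_{2n}-t_2s_{1n},&n\text{ odd},\\ t_2q_{1n}-t_1q_{2n},&n\text{ even}.\end{cases}\tag{2}$$

Finally, let $A=\bigoplus A_a$ be the commutative polynomial ring in symbols $c_{ij}=-c_{ji}$, with $c_{ii}=0$, graded by the number $a$ of factors. Let $\mathfrak q$ be the kernel of the homomorphism $A\to\Lambda$, $c_{ij}\mapsto q_{ij}$.

## 3 Products of commutators of length two

Let $D\subset\Lambda$ be the algebra generated by the $u_iv_j$. Let $D^+$ be its subalgebra generated by the $q_{ij}$, and $D^-$ the $D^+$-module generated by the $s_{ij}$. Let $M$ be the free $A$-module on symbols $\sigma_{ij}=\sigma_{ji}$, and put
$$P(i_1i_2i_3;j_1j_2j_3)=\sum_{\omega\in\mathbb S_3}c_{i_1j_{\omega(1)}}c_{i_2j_{\omega(2)}}c_{i_3j_{\omega(3)}},\qquad \rho(ijk;l)=\sigma_{ij}c_{kl}+\sigma_{jk}c_{il}+\sigma_{ki}c_{jl}.$$
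We write $(P)\subset A$ and $(\rho)\subset M$ for the submodules generated by these elements. Note that $P$ is the complete linearization of $d$.

**Lemma 3.1** *If $\operatorname{char}F\ne2$, then $D=D^+\oplus D^-$, with $D^+\cong A/(P)$ and $D^-\cong M/(\rho)$.*

*Proof:* Define a commutative $A$-bilinear product on $A\oplus M$ by $\sigma_{ij}\sigma_{kl}=c_{ik}c_{jl}+c_{il}c_{jk}$. Then $\rho(ijk;l)\sigma_{mn}=P(ijk;lmn)$. Moreover
$$(\sigma_{11}\sigma_{22})\sigma_{33}-\sigma_{11}(\sigma_{22}\sigma_{33})=2c_{12}\,\rho(331;2)-2c_{32}\,\rho(113;2).$$
By linearization, all associators lie in $(\rho)$. In particular $P\sigma=(\rho\sigma)\sigma\equiv\rho(\sigma\sigma)\equiv0$ modulo $(\rho)$. Hence $A/(P)\oplus M/(\rho)$ is a commutative associative algebra.

It is generated by the elements $e_{ij}=(\sigma_{ij}+c_{ij})/2$, and
$$4(e_{ij}e_{kl}+e_{il}e_{kj})=\rho(ijk;l)+\rho(ilk;j)=0.$$
So it is spanned by the products $e_{i_1j_1}\cdots e_{i_aj_a}$ in which both sequences of indices strictly increase.

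Linearizing $s_{11}s_{22}=2q_{12}^2$ and $s_{11}q_{12}=0$ over $\mathbb Z$, we see that $c_{ij}\mapsto q_{ij}$, $\sigma_{ij}\mapsto s_{ij}$ defines a homomorphism to $D$. It sends $e_{ij}$ to $u_iv_j$, and hence sends our spanning set to a basis. ∎

In the rest of this section $\operatorname{char}F=2$. Consider
$$\kappa=c_{12}c_{34}+c_{13}c_{24}+c_{14}c_{23},\qquad \mu=c_{15}c_{52}c_{34}+c_{12}c_{35}c_{54},\qquad \gamma_n=c_{12}c_{23}\cdots c_{n1}\quad(n\ge2).$$
Let $\mathfrak q_n$ be the ideal of $A$ generated by $\kappa,\mu,\gamma_2,\dots,\gamma_{n-1}$, written in arbitrary, possibly repeated, indices. We view a monomial of $A$ as a multigraph.

**Lemma 3.2** *We have $\mathfrak q=\bigcup_n\mathfrak q_n$. Moreover, the products*
$$\prod_{y\in Z}u_yv_y\prod_{\{i,j\}\in\mathcal M}q_{ij}\tag{3}$$
*are linearly independent, where $\mathcal M$ is a noncrossing perfect matching of a finite set of indices disjoint from $Z$.*

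*Proof:* The leading monomial of the second product has $u$ at the left ends and $v$ at the right ends of $\mathcal M$. These ends determine $\mathcal M$, which gives the independence.

The Plücker relation $\kappa$ vanishes in $\Lambda$. So do $\mu$ and $\gamma_n$, because $q_{iy}q_{yj}=u_yv_yq_{ij}$.

Replacing the index 3 by 5 in $\mu$ gives $c_{15}c_{52}c_{54}$. Hence, modulo $\bigcup\mathfrak q_n$, only disjoint unions of paths survive. The relation $\mu$ moves an inner vertex of a path onto any other edge. Therefore the class of a union of paths depends only on the set $Z$ of inner vertices and on the matching $\mathcal M$ of the endpoints.

Applying $\kappa$ to terminal edges of two paths shows that, for fixed $Z$, these classes satisfy the Plücker relations in $\mathcal M$. Hence the noncrossing matchings span, and their images are independent products (3). ∎

**Lemma 3.3** *The ideal $\mathfrak q_n$ is stable under linear substitutions of the variables, and $\gamma_n\notin\mathfrak q_n$.*

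*Proof:* The element $\kappa$ is multilinear, while $\mu$ and $\gamma_m$ have degree at most 2 in each variable. Linearizing in $y$ replaces $c_{iy}c_{yj}$ by $c_{iy}c_{y'j}+c_{iy'}c_{yj}$, which is $c_{yy'}c_{ij}$ modulo $\kappa$. This turns $\mu$ into 0 and $\gamma_m$ into $c_{yy'}\gamma_{m-1}$, where $\gamma_1=0$. Stability follows.

On the component of degree 2 in each of $x_1,\dots,x_n$, define a linear form $\varepsilon$ equal to 1 on connected graphs and 0 on the others. Then $\varepsilon(\gamma_n)=1$, and $\varepsilon$ kills the multiples of shorter cycles. It kills the multiples of $\mu$, because moving a vertex from one edge to another does not change the number of components.

Finally, $\kappa$ is zero unless its four indices are distinct. In that case a complementary monomial joins them by two paths. If it has further components, all three resulting graphs are disconnected. Otherwise exactly two are connected. Thus $\varepsilon$ vanishes on $\mathfrak q_n$. ∎

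## 4 Ordinary identities of low degree

In Sections 4 and 5 the field is infinite of characteristic different from 2. Write $(ij,kl;m)=[[x_i,x_j]\circ[x_k,x_l],x_m]$ and define
$$h=(12,34;5)+(13,24;5)-(14,23;5)-(34,25;1)+(34,15;2)-(12,45;3)+(12,35;4).$$
The complete linearization of $g_2$ is
$$G=(12,34;5)+(14,32;5)+(32,54;1)+(34,52;1)+(12,54;3)+(14,52;3).$$
Alternating $G$ in $x_1,x_2$ and in $x_3,x_4$ gives $3h+\sum_i(-1)^{i-1}[St_4(x_1,\dots,\hat x_i,\dots,x_5),x_i]$, where $St_n$ is the standard polynomial. The last sum is $St_5-St_5=0$. Thus, over $\mathbb Z$,
$$(1-(12))(1-(34))\,G=3h,\qquad h(x_1,x_2,x_1,x_2,x_1)=8g_2.\tag{4}$$
The values of $g_1,g_2$ vanish over $\mathbb Q$ by [10, 8]. Hence the values of $g_1,g_2,h$ vanish over $\mathbb Z$, and so over every field.

Let $J\subset T(R)$ be the T-ideal generated by $g_1$ and $h$. Let $\mathcal L$ be the image of $L'$ in $F\langle X\rangle/J$, and $\mathcal B_a$ the span of the products of at most $a$ elements of $\mathcal L$. The spaces $Q_a=\mathcal B_a/\mathcal B_{a-1}$ form a commutative algebra $Q$.

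The value of an element of $\mathcal B_a$ has degree at most $2a$ in the $u_i,v_i$, and its component of degree $2a$ is a scalar matrix. Taking this component extends $\pi$ to a homomorphism $\pi:Q\to S\otimes D$. Our aim is to show that it is injective. The first step is the theorem of Finogenova and Sviridova [7], of which we include a short proof.

**Lemma 4.1** *The map $\pi$ is injective on $\mathcal L$.*

*Proof:* Degree 2 is clear, so consider degree $n\ge3$. Let $\partial$ be the Koszul differential of $S\otimes\bigwedge V$, with $\partial x_i=t_i$. Let $\partial_1,\partial_2$ be its two commuting copies on $S\otimes\bigwedge V\otimes\bigwedge V$.

By $g_1$, the commutator $[x_i,x_j,x_{k_1},\dots,x_{k_{n-3}},x_l]$ is symmetric in the indices $k$. By the Jacobi identity and the exactness of the Koszul complex, sending
$$t_{k_1}\cdots t_{k_{n-3}}\,\partial(x_i\wedge x_j)\otimes x_l$$
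to this commutator defines a map from $\ker\partial_1\subset S_{n-2}\otimes V\otimes V$ onto the degree $n$ part of $\mathcal L$.

Suppose that the image of $f$ is killed by $\pi$. By (2), exchanging the two factors $V$ multiplies $f$ by $(-1)^n$. Hence also $\partial_2f=0$. If $n=3$, then $f$ is totally skew, and its image is zero by the Jacobi identity.

Let $n\ge4$ and write $f=\partial_1f_1$. Then $\partial_2f_1$ is a $\partial_1$-cycle, so $\partial_2f_1=\partial_1f_2$ with $f_2\in S_{n-3}\otimes\bigwedge^3V$. As $n>3$, we have $f_2=\partial_2f_3$. Now $f_1-\partial_1f_3$ is a $\partial_2$-cycle, hence a boundary, and so $f\in\operatorname{im}\partial_1\partial_2$. By the symmetry of $f$, its image is a combination of elements
$$[[x_i,x_j,y_1,\dots,y_{n-4}],[x_k,x_l]]+(-1)^n[[x_k,x_l,y_1,\dots,y_{n-4}],[x_i,x_j]].$$
These vanish, since $g_1$ gives $[[m,y],m']=-[m,[m',y]]$ for $m,m'\in\mathcal L$. ∎

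We may therefore identify the elements of $\mathcal L$ with their values. By (1), for any $a,b,x\in R$ the matrix $[a,b,x]-t_x(t_ba-t_ab)$ is scalar. Hence
$$[a,b,x,y]=t_x\big(t_b[a,y]-t_a[b,y]\big),\tag{5}$$
and adding three instances of (5) gives
$$\tau(x,y;a,b):=\tfrac12\big([a,b,x,y]+[a,y,x,b]+[y,b,x,a]\big)=t_xt_y[a,b].\tag{6}$$
So $\mathcal L$ is an $S^{\rm ev}$-module. By (5), its part of even degree is generated by the $[x_i,x_j]$, and its part of odd degree by the $[x_i,x_j,x_k]$.

Let $f\in S^{\rm od}$, $\ell\in\mathcal L$ and $y,z\in L$. Take a new variable $x$, put $m(x)=ft_x\ell\in\mathcal L$, and define
$$\phi(f;y,z;\ell)=m(yz)-y\,m(z)-m(y)\,z.$$
Write $m$ as a combination of commutators beginning with $x$ and apply the Leibniz rule. This shows that $\phi\in\mathcal B_2$, and that its class in $Q_2$ is symmetric in $y,z$. We use the same symbol for this class. Clearly $\phi(\lambda f;y,z;\ell)=\phi(f;y,z;\lambda\ell)$ for $\lambda\in S^{\rm ev}$. Since $Y_jY_k$ has supertrace $t_jt_k+s_{jk}$,
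$$\pi\,\phi(f;x_j,x_k;\ell)=f\,s_{jk}\,\pi(\ell).\tag{7}$$

**Lemma 4.2** *The map $\pi$ is injective on the multilinear components of degree at most 5. Hence $J$ contains all multilinear identities of $R$ of these degrees.*

*Proof:* Only $Q_2$ has to be considered, and degree 4 follows from Lemma 3.1.

In degree 5, the component is a quotient of the 20-dimensional multilinear part $\Gamma$ of $L_3\otimes L_2$. By (7), its image under $\pi$ is the multilinear part of $S_1\otimes D^-$, of dimension $5\cdot3=15$. So it suffices to find five permutations of $h$ whose classes in $\Gamma$ are independent.

Map $\Gamma$ to $S_1\otimes M$ by $[x_i,x_j,x_k]\otimes[x_l,x_m]\mapsto(t_i\sigma_{jk}-t_j\sigma_{ik})c_{lm}$. In the image of $h/2$, the coefficient of $t_5$ is 0 and the coefficient of $t_1$ is $\rho(235;4)-\rho(245;3)$.

On four fixed distinct indices there are four elements $\rho$, one for each choice of the last index. Their only linear relation is that their sum is zero. Since $4\ne0$, their differences span a space of dimension 3. We can therefore choose three permutations of $h$ with independent coefficients of $t_1$. We can choose two more in which the coefficient of $t_1$ is zero and the coefficients of $t_2$ are independent. ∎

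## 5 Reduction to degree five

**Lemma 5.1** *Let $\lambda\in S^{\rm ev}$, $f\in S^{\rm od}$, $\ell,\ell',m\in\mathcal L$ and $y,z,a,b\in L$. The first of the following relations holds in $F\langle X\rangle/J$, and the others hold in $Q$.*

i) $(\lambda\ell)\ell'=\ell(\lambda\ell')$;

ii) $\phi(\lambda t_i;x_j,y;\ell)-\phi(\lambda t_j;x_i,y;\ell)=(\lambda[x_i,x_j,y])\,\ell$;

iii) $\phi(t_i;m,y;\ell)=[x_i,m,y]\,\ell$;

iv) $\phi(t_i;y,z;[a,b])+\phi(t_i;z,a;[y,b])+\phi(t_i;a,y;[z,b])=0$;

v) $\phi(f;y,z;\ell)\,\ell'=\phi(f;y,z;\ell')\,\ell$.

*Proof:* Fix the first two arguments of $\tau$. By (6) and Lemma 4.2, $\tau(a,b)$ is a derivation in each of $a,b$ modulo $J$. As in [2], expanding $\tau(aa',bb')$ in the two possible orders gives $\tau(a,b)[a',b']=[a,b]\tau(a',b')$. This proves (i).

Take $\lambda=1$, $\ell=[a,b]$, and distinct variables for all arguments. Then (ii) and (iv) are multilinear of degree 5, and they follow from (7) and Lemma 4.2. Relations in $Q$ are preserved when Lie elements are substituted for variables. This gives (iv), and also (ii) for $\lambda=1$. Replacing $\ell$ by $\lambda\ell$ and using (i) gives (ii) in general.

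Now substitute $m$ for $x_j$ in (ii), with $\lambda=1$. The second term disappears, because $\tau(m,x;a,b)=0$ by (6) and Lemma 4.1. This is (iii).

For (v), put $n(x)=ft_x\ell$ and $n'(x)=ft_x\ell'$. By (i), $n(x)\ell'=\ell n'(x)$ identically in $x$. Therefore
$$\phi(f;y,z;\ell)\,\ell'-\ell\,\phi(f;y,z;\ell')=-[y,\ell]\,n'(z)-n(y)[z,\ell']\in\mathcal B_2 .\qquad∎$$

**Proposition 5.2** *The map $\pi$ is injective on $Q$. For $a\ge2$ the image of $Q_a$ is $(S^{\rm ev}\otimes D_a^+)\oplus(S^{\rm od}\otimes D_a^-)$, where $D_a^\pm$ is the component of degree $2a$ in the $u_i,v_i$.*

*Proof:* By (i), a product of two odd elements of $\mathcal L$ is a combination of products $[x_i,x_j,x_k][m,x_l]$ with $m\in\mathcal L$ even. Applying (ii), (iv) and (iii) in turn rewrites such a product as a sum of products of two even elements. So $Q$ is spanned by products with at most one odd factor.

Let $a\geq 2$, and identify $c_{ij}$ with $[x_i,x_j]$. By (i), (ii) and (v), the formulas
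$$\Psi(\lambda\otimes c_1\cdots c_a)=(\lambda c_1)c_2\cdots c_a,\qquad \Psi(f\otimes\sigma_{jk}c_2\cdots c_a)=\phi(f;x_j,x_k;c_2)\,c_3\cdots c_a,$$
where each $c_r$ is one of the $c_{ij}$, define a linear map
$$\Psi:(S^{\rm ev}\otimes A_a)\oplus(S^{\rm od}\otimes M_a)\longrightarrow Q_a$$
which is onto. Here $M_a$ is spanned by the $\sigma_{jk}A_{a-1}$. By (7), $\pi\Psi$ is the natural map. In view of Lemmas 3.1 and 4.1, it remains to prove that
$$\Psi(\lambda\otimes P)=0,\qquad \Psi(f\otimes\rho)=0 .$$

We start with the lowest degrees. For $\deg f=1$ the second relation is (iv). For $\lambda=1$, write $y'=[y,x]$. Linearizing $g_2\in J$ gives $y'\circ w''+y''\circ w'=0$. Substitute $yz$ for $y$. Then subtract $y$ times the relation for $z$, and the relation for $y$ times $z$. What remains is $2(y'z')\circ w'\in\mathcal B_2$. Hence $d=0$ in $Q_3$, and its linearization $P$ vanishes too.

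For higher degrees let $m=\lambda[x_j,x_k,x_l]$, where $\lambda\in S^{\rm ev}$ is a monomial, and put $f_0=\lambda t_l$. By (5),
$$[m,y]=f_0t_k[x_j,y]-f_0t_j[x_k,y].\tag{8}$$
Combining (8) with (iii) and (ii), we also get
$$\phi(t_i;m,y;\ell)=\phi(t_if_0t_k;x_j,y;\ell)-\phi(t_if_0t_j;x_k,y;\ell).\tag{9}$$

Substitute $m$ for any one of the six variables in the relation $\Psi(1\otimes P)=0$. By (8), for a monomial $\lambda$ of positive degree, $\Psi(\lambda\otimes P)$ is unchanged when an index of $\lambda$ is exchanged with any index of $P$. So it is a symmetric function of all its indices. But exchanging the two triples of indices changes the sign of $P$. Hence $\Psi(\lambda\otimes P)=0$.

In the same way, substitute $m$ for any one of $y,z,a,b$ in (iv). By (8) and (9), $\Psi(f\otimes\rho)$ is a symmetric function of all its indices when $f$ is a monomial of degree at least 3. Since
$$\rho(ijk;l)+\rho(ijl;k)+\rho(ikl;j)+\rho(jkl;i)=0,$$
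we obtain $4\Psi(f\otimes\rho)=0$. ∎

## 6 Characteristic two

In this section $F$ is infinite of characteristic 2. Then $E$ is commutative, and $R$ has the same multilinear identities as $M_2(F)$, as one sees by substituting matrix units multiplied by distinct generators of $E$.

We now work with $M_2(F)$. Thus $u_i,v_i$ are ordinary commuting variables, $t_x$ is the trace, and formula (1) still holds. The symbols $\tau,\phi,J,\mathcal B_a,Q_a$ will be defined anew.

The linearized Cayley–Hamilton theorem gives
$$\operatorname{tr}(xy)+t_xy+t_yx=[x,y]+t_xt_y,\tag{10}$$
and hence
$$[a,b,c]=t_a[b,c]+t_b[a,c],\qquad [a,b,x,c]=t_x[a,b,c].\tag{11}$$
Multiplying out with (1), we find
$$[x,y][a,b]+[x,a][y,b]+[x,b][y,a]=t_x\big(t_y[a,b]+t_a[y,b]+t_b[y,a]\big),\tag{12}$$
both sides being the scalar $t_x(t_yq_{ab}+t_aq_{yb}+t_bq_{ya})$. Therefore
$$\tau(x,y;a,b):=[x,y][a,b]+[x,a][y,b]+[x,b][y,a]+[a,b,x,y]=t_xt_y[a,b].\tag{13}$$

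Let $J_0$ be the T-ideal generated by the multilinear identities of $M_2(F)$ of degree at most 7. One of these identities [13] is
$$h_1=[[x_1,x_2][x_3,x_5],x_4]+[[x_1,x_3][x_4,x_5],x_2]+[[x_1,x_4][x_2,x_5],x_3].$$
So $J_0$ contains $h_1(a,a,x,b,b)=[[a,b]^2,x]$. Let $K$ be the commutator ideal of $F\langle X\rangle$.

**Lemma 6.1** *For $x,y\in F\langle X\rangle$ there is a unique bimodule homomorphism $\Theta_{xy}:K\to K/J_0$ such that $\Theta_{xy}[a,b]=\tau(x,y;a,b)$ for all $a,b$.*

*Proof:* Omit $x,y$ from the notation. We have $\tau(a,a)=0$ and $\tau(a,b)=\tau(b,a)$ identically. By (13), modulo $J_0$ the map $\tau$ is a derivation in each argument, and
$$\tau(a,b)\,r\,[c,e]=[a,b]\,r\,\tau(c,e),\qquad [\tau(a,b),c]+[\tau(b,c),a]+[\tau(c,a),b]=0.$$

Sort a word $w$ by steps $rx_jx_ir'\to rx_ix_jr'$ with $j>i$, and let $\theta(w)$ be the sum of the corresponding terms $r\tau(x_j,x_i)r'$. By induction on the number of inversions, $\theta(w)$ does not depend on the choice of steps. Indeed, two disjoint first steps are reconciled by the first identity above, and two overlapping ones by the second.

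Extend $\theta$ linearly. Then $\theta(r[x_j,x_i]r')=r\tau(x_j,x_i)r'$, so its restriction to $K$ is a bimodule homomorphism. The derivation property gives $\theta[a,b]=\tau(a,b)$. Uniqueness is clear. ∎

By construction, $\Theta$ is compatible with the endomorphisms of $F\langle X\rangle$, and on matrices $\Theta_{xy}f$ equals $t_xt_yf$.

Fix any set $\mathcal G$ of multilinear generators of $J_0$. Let $J$ be the T-ideal generated by $J_0$ and by the $\Theta_{yz}f$, where $f\in\mathcal G$ and $y,z$ are new variables. These are multilinear identities of $M_2(F)$ of degree $\deg f+2$.

**Lemma 6.2** *The maps $\Theta_{xy}$ induce bimodule endomorphisms of $K/J$. They make $K/J$ an $S^{\rm ev}$-module, with $t_it_j$ acting as $\Theta_{x_ix_j}$.*

*Proof:* By compatibility with endomorphisms, $\Theta_{xy}(J_0)\subset J/J_0$. Thus $\Theta_{xy}\Theta_{zw}$ is a well defined map $K\to K/J$.

Multiply together the instances of (10) for $(x,y)$ and for $(z,w)$. Solving for the product of four traces gives
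$$t_xt_yt_zt_w=r_0+\sum_i r_i\operatorname{tr}(a_i)\operatorname{tr}(b_i),$$
where $r_i,a_i,b_i$ are polynomials in $x,y,z,w$. We claim that in $K/J$
$$\Theta_{xy}\Theta_{zw}f=r_0f+\sum_ir_i\,\Theta_{a_ib_i}f\qquad(f\in K).$$
For $f=[a,b]$ this is an instance of a multilinear identity of degree 6. Both sides are homomorphisms of right modules, and the commutators generate $K$ as a right ideal. This proves the claim.

For $f\in J_0$ the right side is zero. Since the elements $\Theta_{zw}f$ with $f\in J_0$ generate the bimodule $J/J_0$, it follows that $\Theta_{xy}(J)\subset J/J_0$.

Finally, $\Theta_{xy}$ and $\Theta_{xy}\Theta_{zw}$ are symmetric in their indices. Again it is enough to check this on commutators, where it amounts to identities of degrees 4 and 6. ∎

**Proposition 6.3** $J=T(M_2(F))$.

*Proof:* Let $\mathcal B_0=0$. Let $\mathcal B_a\subset K/J$ be the $S^{\rm ev}$-module generated by the nonempty products of at most $a$ commutators of variables, each of length 2 or 3. By (11), $\mathcal B_1$ contains the commutators of every length. So $\bigcup\mathcal B_a$ contains all proper polynomials without constant term, and the factors commute in $Q_a=\mathcal B_a/\mathcal B_{a-1}$.

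The component of degree $2a$ in the $u_i,v_i$ defines $\pi:Q_a\to S\otimes F[q_{ij}]$, and it suffices to prove that $\pi$ is injective. We use the classical fact that the Plücker relations define the ring $F[q_{ij}]$ in every characteristic [3], that is, $F[q_{ij}]\cong\bar A=A/(\kappa)$.

*Even degree.* By (11), a product of two commutators of length 3 is an $S^{\rm ev}$-combination of products of two commutators of length 2. This is an identity of degree 6, so it holds in $K/J$. By the definition of $\tau$, the Plücker element lies in $\mathcal B_1$. Hence the even part of $Q_a$ is a quotient of $S^{\rm ev}\otimes\bar A_a$, and $\pi$ is injective on it.

*Odd degree, $a\ge2$.* Put
$$\phi(w;yz;bc)=[w,b,y][z,c]+[y,w][b,c,z]+[w,c,y][z,b]+[b,c,w,y,z]\in\mathcal B_2.$$
It is identically zero for $b=c$. By (11) and (13), on matrices it equals $t_w([y,z]+t_yt_z)[b,c]$. Comparing values, we obtain the following multilinear identities of degree 5 or 7:

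a) $\phi(w;yz;bc)+\phi(y;wz;bc)=[w,y,z][b,c]$;

b) $\phi(w;yz;bc)+\phi(w;yb;zc)+\phi(w;yc;zb)=0$, by (12);

c) $\phi(w;yz;bc)+\phi(w;bc;yz)=[[y,z,w],[b,c]]+\Theta_{wz}[y,b,c]+\Theta_{wb}[z,c,y]$, which lies in $\mathcal B_1$;

d) $\Theta_{xv}\,\phi(w;yz;bc)=\Theta_{xw}\,\phi(v;yz;bc)$;

e) $\phi(w;yz;bc)[b',c']+\phi(w;yz;b'c')[b,c]\in\mathcal B_2$.

For (e), the value is $t_w([y,z]+t_yt_z)[[b,c],[b',c']]$. Expanding the last factor by (11) turns this into an $S^{\rm ev}$-combination of four elements $\phi$.

By (b)–(e), the rule
$$\lambda t_w\otimes c_{yz}c_{bc}\,c_3\cdots c_a\longmapsto\lambda\,\phi(w;yz;bc)\,c_3\cdots c_a$$
defines a map from $S^{\rm od}\otimes\bar A_a$ to the odd part of $Q_a$. It is onto by (a), and its composite with $\pi$ is the natural embedding. So $\pi$ is injective here.

*Odd degree, $a=1$.* This part is a quotient of $S^{\rm ev}\otimes L_3$. Give $c_{jk}$ degree 2, and let $N\subset S\otimes A_1$ be the $S$-submodule generated by the $t_ic_{jk}+t_jc_{ik}$. Its degree 3 part is isomorphic to $L_3$, by (11) and because $M_2(F)$ has no identity of degree 3. We must show that the kernel of $S^{\rm ev}\otimes L_3\to N$ vanishes in $K/J$. We may work with finitely many variables.

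Let $\mathfrak m=(t_1,t_2,\dots)$ and $\bar S=S/(t_1^2,t_2^2,\dots)$. Modulo $N$, a monomial $t_{i_1}\cdots t_{i_r}c_{jk}$ is symmetric in all its indices, and it vanishes if two of them coincide. Thus $(S\otimes A_1)/N\cong\mathfrak m^2\bar S$. The minimal relations of $N$ are therefore the middle term of the exact sequence
$$\operatorname{Tor}_3^S(S/\mathfrak m^2,F)\to\operatorname{Tor}^S_2(\mathfrak m^2\bar S,F)\to\operatorname{Tor}^S_2(\bar S,F),$$
which is functorial in $V$.

The first term is $(V\otimes\bigwedge^3V)/\bigwedge^4V$. It is spanned by specializations of multilinear elements of degree 4. The last term lies in multidegrees $(2,2)$, where the only relation of $N$ is $t_b[b,c,c]+t_c[b,c,b]$.

So our kernel is generated over $S^{\rm ev}$ by the products of these relations with the $t_x$. Those of the first kind are specializations of multilinear identities of degree 5. By (11), the second kind gives, modulo $J_0$,
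$$[b,c,x,b,c]+[b,c,x,c,b]=[[b,c]^2,x],$$
which lies in $J_0$. ∎

The proof shows that the proper multilinear polynomials of degree $n\geq2$, modulo $T(M_2(F))$, span a space of dimension $\sum_{a\ge1}\binom n{2a}\frac1{a+1}\binom{2a}a$, less 1 if $n$ is odd. For $n=5,6,7$ this gives $19,50,125$, in agreement with the computations of [13].

## 7 Main results

In the next statement $c_{ij}$ stands for $[x_i,x_j]$. If $F$ is finite, of characteristic $p$ and order $r$, we put $\psi(x)=x^{pr}-x^p$.

**Theorem 7.1** *Let $F$ be any field. The ideal $I_w$ is generated, as an $\Omega$-ideal, by:*

i) *$c_3$ and $d$, if $F$ is infinite of characteristic different from 2;*

ii) *$c_3$, $d$ and $\psi(x_1)$, if $F$ is finite of odd characteristic;*

iii) *$c_3$, $\kappa$, $\mu$ and all $\gamma_n$ $(n\ge2)$, if $F$ is infinite of characteristic 2;*

iv) *$c_3$, $\psi(x_1)^2$ and $[x_2,x_1][x_1,x_3]+\psi(x_1)[x_2,x_3]$, if $F$ is finite of characteristic 2.*

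*In case (iii) the $\Omega$-ideal $I_w$ is not finitely generated.*

Case (i) is the theorem of [4].

*Proof:* Let $H$ be the quotient of $F\langle X\rangle$ by the $\Omega$-ideal generated by $c_3$. By the Poincaré–Birkhoff–Witt theorem, $H$ is a free module over the central subring $A$, with basis the ordered monomials $x^k=x_1^{k_1}x_2^{k_2}\cdots$.

A matrix of supertrace zero has the form $w_i=\alpha_i+z_i$, with $\alpha_i\in E_0$ and $z_i=u_ie_{12}+v_ie_{21}$. Here $[w_i,w_j]=q_{ij}$ is scalar. Consider a sum $\sum_k w^kf_k$ with $f_k\in D$ not all zero, as a polynomial in the $\alpha_i$. If $k$ has maximal total degree among the indices with $f_k\ne0$, then the coefficient of $\alpha^k$ is $f_k$.

For $F$ infinite, this shows that the image of $I_w$ in $H$ is $H\mathfrak q$. So (i) follows from Lemma 3.1 and (iii) from Lemma 3.2. By Lemma 3.3 and the freeness of $H$, in case (iii) the $H\mathfrak q_n$ form a strictly increasing chain of $\Omega$-ideals. Their union is therefore not finitely generated.

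Now let $F$ be finite. For $\alpha\in E_0$ we have $\alpha^p\in F$, so $\psi(\alpha)=0$. On the other hand, $F[\alpha]/(\psi)\cong\prod_{\beta\in F}F[\alpha]/(\alpha-\beta)^p$. A sum $\nu$ of $p-1$ products of pairs of new generators of $E$ satisfies $\nu^{p-1}\ne0=\nu^p$. Substituting $\alpha_i=\beta_i+\nu_i$, we see that a nonzero polynomial over $\Lambda$, of degree less than $pr$ in each $\alpha_i$, does not vanish identically on $E_0$. So the argument with the leading coefficient still applies when all $k_i<pr$.

If $p$ is odd, then $z_i^3=0$ gives $w_i^p=\alpha_i^p$. Hence $\psi(x_1)\in I_w$. This identity reduces all exponents below $pr$, and (ii) follows from Lemma 3.1.

If $p=2$, then $w_i^2=\alpha_i^2+u_iv_i$, so $\psi(w_i)=u_iv_i$. Thus the polynomials in (iv) are weak identities. In $H$ the elements $\psi(x_i)$ are central. Specializing the last identity gives $\psi(x_1)c_{13}=0$ and $c_{12}^2=0$. Linearizing it gives $\kappa=0$, because
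$$\psi(x_1+x_4)=\psi(x_1)+\psi(x_4)+c_{14}+c_{14}^r.$$
Hence, modulo the identities (iv), $H$ is spanned by the products
$$x^k\prod_{y\in Z}\psi(x_y)\prod_{\{i,j\}\in\mathcal M}c_{ij},$$
with all $k_i<2r$ and $Z,\mathcal M$ as in (3). They are independent modulo $I_w$ by Lemma 3.2. ∎

**Theorem 7.2** *Let $F$ be an infinite field of characteristic different from 2. The T-ideal of $M_{1,1}(E)$ is generated by the multilinear polynomials $g_1$ and $h$. It is generated by Popov's polynomials $g_1,g_2$ if and only if $\operatorname{char}F\ne3$.*

*The proper polynomials in $k$ variables, modulo this T-ideal, have Hilbert series*
$$\Big(\frac12\sum_{a=0}^ke_a^2-1\Big)\prod_{i=1}^k\frac1{1-y_i}+\frac12\prod_{i=1}^k(1-y_i)+1+e_1,$$
*where $e_a$ is the $a$-th elementary symmetric function of $y_1,\dots,y_k$. In particular it does not depend on the characteristic.*

*Proof:* We use the notation of Sections 4 and 5. A proper polynomial outside $J$ has a nonzero class in some $Q_a$, and hence a nonzero value by Proposition 5.2. So $J=T(R)$. If $3\ne0$, then (4) allows us to replace $h$ by $g_2$.

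Let $\operatorname{char}F=3$. On the proper multilinear polynomials of degree 5, define a linear form which vanishes on Lie polynomials and sends $[x_i,x_j,x_k][x_l,x_m]$ to the sign of the permutation $ijklm$. It respects the Jacobi identity because $3=0$, and it transforms by the sign character. So it kills all permutations of $g_1$, and those of $G$, which is symmetric in $x_2,x_4$. These span the multilinear consequences of $g_1,g_2$ of degree 5.

On $(ij,kl;m)$ the form equals 4 times the sign of $ijklm$. So on $h$ it equals $4(1-6)\ne0$, and $h$ does not follow from $g_1,g_2$.

For the Hilbert series, the automorphism $u_i\leftrightarrow v_i$ of $\Lambda$ acts as $\pm1$ on $D^\pm$. Hence $D_a^\pm$ has series
$$\tfrac12\big(e_a^2\pm(-1)^ae_a(y_1^2,\dots,y_k^2)\big).$$
It follows that $(S^{\rm ev}\otimes D^+)\oplus(S^{\rm od}\otimes D^-)$ has series
$$\frac12\sum_ae_a^2\prod_i\frac1{1-y_i}+\frac12\prod_i(1-y_i).$$

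By Proposition 5.2, $\pi(Q)$ differs from this space only for $a\le1$. For $a=0$ it has $F$ in place of $S^{\rm ev}$. For $a=1$, by (2) and (6), it has all of $S^{\rm ev}\otimes D_1^+$, while $S^{\rm od}\otimes D_1^-$ is replaced by the kernel of $fs_{jk}\mapsto ft_jt_k$. So we must subtract the series of $\bigoplus_{n\ge2}S_n$, which is $\prod_i(1-y_i)^{-1}-1-e_1$. ∎

**Theorem 7.3** *Let $F$ be an infinite field of characteristic 2. The T-ideal of $M_2(F)$ is generated by its multilinear elements of degree at most 9, and so it is finitely generated. The same polynomials imply all multilinear identities of $M_{1,1}(E)$.*

*Proof:* Apply Proposition 6.3, taking for $\mathcal G$ all multilinear identities of degree at most 7. ∎

The generators can be made explicit with the help of a computer calculation, which is not used in Theorem 7.3. By the main theorem of dos Santos [13], the multilinear identities of $M_2(F)$ of degree at most 7 follow from $St_4$, $h_1$ and
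$$h_2=[x_1,x_2,x_3][x_4,x_5]+[x_1,x_2,x_4][x_5,x_3]+[x_1,x_2,x_5][x_3,x_4].$$

**Corollary 7.4** *Over an infinite field of characteristic 2, the T-ideal of $M_2(F)$ is generated by $St_4$, $h_1$ and $h_2$.*

*Proof:* Take $\mathcal G=\{St_4,h_1,h_2\}$. The identities $\Theta_{yz}f$ with $f\in\mathcal G$ are multilinear of degree at most 7. Hence $J=J_0$, and Proposition 6.3 applies. ∎
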